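\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\la{\lambda}
\def\RR{\mathbb{R}}
\def\st{\tilde s}
\def\gb{\overline g}
\def\one{\mathbf 1}
\def\WW{\mathcal W}

\title{Positivity determines the irreducible character basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orellana and Zabrocki characterized the irreducible character basis of the symmetric functions by the values of all restriction coefficients, or of all stable Kronecker coefficients together with infinitely many initial conditions. We show that only the signs of these numbers are needed. Positivity, the rule for multiplying by one box, two structure coefficients and three initial conditions determine the basis, and two initial conditions do not suffice. The proof classifies all positive associative products that obey the one box rule: they are parametrized by pairs of points of the Thoma simplex. We also show that every Kronecker coefficient is a restriction coefficient of the trivial representation.
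\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ring $Sym$ of symmetric functions carries the characters of both the general linear groups and the symmetric groups. The Schur function $s_\la$ is the character of the irreducible $GL_n$-module $W^\la$. Orellana and Zabrocki \cite{OZ}, and independently Assaf and Speyer \cite{AS}, found the corresponding basis for $S_n$, the \emph{irreducible character basis} $\{\st_\la\}$. The purpose of this paper is to show that this basis is forced by positivity once we know how to multiply by its element of degree one.

Write $S^{(n-|\mu|,\mu)}$ for the irreducible $S_n$-modules, with $n$ large. The \emph{restriction coefficient} $r_{\la\mu}$ is the multiplicity of $S^{(n-|\mu|,\mu)}$ in $W^\la$. The \emph{stable Kronecker coefficient} $\gb_{\la\mu}^\nu$ is the multiplicity of $S^{(n-|\nu|,\nu)}$ in $S^{(n-|\la|,\la)}\otimes S^{(n-|\mu|,\mu)}$. The main theorem of \cite{OZ} says that each of the following properties characterizes $\{\st_\la\}$.
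\begin{enumerate}
\item[(a)] For $n\ge|\la|+\la_1$, evaluating $\st_\la$ at the eigenvalues of the permutation matrices gives the character of $S^{(n-|\la|,\la)}$.
\item[(b)] $s_\la=\sum_\mu r_{\la\mu}\st_\mu$ for all $\la$.
\item[(c)] $\st_\la\st_\mu=\sum_\nu\gb_{\la\mu}^\nu\st_\nu$ for all $\la,\mu$, and $s_{1^r}=\st_{1^r}+\st_{1^{r-1}}$ for all $r\ge1$.
\end{enumerate}
Properties (b) and (c) take as input two families of numbers for which no combinatorial rule is known. One case of (c) is elementary. Write $\kappa\lessdot\la$ if $\la$ is obtained from $\kappa$ by adding a cell. We say that a basis $\{b_\la\}$ satisfies the \emph{box rule} if
\begin{equation}\label{eq:box}
b_1b_\la=\sum_{\nu\gtrdot\la}b_\nu+\sum_{\kappa\lessdot\la}\ \sum_{\nu\gtrdot\kappa}b_\nu+\sum_{\kappa\lessdot\la}b_\kappa\qquad\text{for all }\la .
\end{equation}
For $b_\la=\st_\la$ this is the rule for tensoring with $S^{(n-1,1)}$.

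Our main theorem is the following. We work over $\RR$, and make no assumption on the degrees or leading terms of the $b_\la$, nor on integrality.

\begin{theorem}\label{th:main}
The irreducible character basis is the only basis $\{b_\la\}$ of $Sym$ with $b_\emptyset=1$ and the following properties.
\begin{enumerate}
\item The box rule \eqref{eq:box} holds.
\item Every product $b_\la b_\mu$ and every Schur function $s_\la$ is a nonnegative linear combination of the $b_\nu$.
\item Both $b_\emptyset$ and $b_{11}$ have coefficient $1$ in $b_{11}^2$, and $s_{1^r}=b_{1^r}+b_{1^{r-1}}$ for $r=1,2,3$.
\end{enumerate}
Uniqueness fails if either condition on $b_{11}^2$, or the condition for $r=3$, is omitted.
\end{theorem}

Both halves of (c) are improved, and independently of each other. The values of the structure coefficients are replaced by the box rule, nonnegativity and two numbers (Corollary \ref{cor:kron}). The initial conditions with $r\ge4$ are replaced by the nonnegativity of the coefficients in (b) (Theorem \ref{th:embed}).

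The first improvement is a special case of a complete classification. Call an algebra homomorphism $\theta:Sym\to\RR$ a \emph{positive specialization} if $\theta(s_\la)\ge0$ for all $\la$, and put $\theta_k=\theta(p_k)$. For two positive specializations $\theta,\beta$ define
\begin{equation}\label{eq:star}
f\star_{\theta,\beta}g=\sum_\rho\frac1{z_\rho}\prod_{i=1}^{\ell(\rho)}(\theta_{\rho_i}p_{\rho_i}+\beta_{\rho_i})\,(p_\rho^\perp f)(p_\rho^\perp g).
\end{equation}
Let $U$ be multiplication by $s_1$, and let $D=s_1^\perp$.

\begin{theorem}\label{th:products}
Fix real numbers $\theta_1,\beta_1\ge0$. Let $\star$ be an associative bilinear product on $Sym$ with unit $1$ such that
\[
s_1\star f=f\star s_1=(U+\theta_1UD+\beta_1D)f\qquad\text{for all }f.
\]
If every $s_\la\star s_\mu$ is Schur positive, then $\star=\star_{\theta,\beta}$ for a unique pair of positive specializations with $\theta(p_1)=\theta_1$ and $\beta(p_1)=\beta_1$. Conversely, every such pair gives a product with these properties.
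\end{theorem}

The box rule is the case $\theta_1=\beta_1=1$, where $\theta$ and $\beta$ range over the Thoma simplex. Let $\mathbf 0$ and $\one$ be the specializations $p_k\mapsto0$ and $p_k\mapsto1$. By a formula of Littlewood \cite{Lit},
\begin{equation}\label{eq:lit}
s_\la\star_{\one,\one}s_\mu=\sum_\nu\gb_{\la\mu}^\nu s_\nu .
\end{equation}
The pairs $(\mathbf0,\mathbf0)$, $(\mathbf0,\one)$ and $(\one,\mathbf0)$ give the Littlewood--Richardson, Newell--Littlewood and Heisenberg products. Fauser, Jarvis and King \cite{FJK} construct such products uniformly from Laplace pairings. The content of Theorem \ref{th:products} is that positivity allows no others.

Further descriptions of $\{\st_\la\}$ are given in \cite{AS,OZ2}. Orellana, Wilson and Zabrocki \cite{OWZ} recently proved the analogue of (c) for the rook character basis, whose structure coefficients are those of the Heisenberg product. That characterization also prescribes all structure coefficients and all initial conditions. The closest result in spirit to ours is the theorem of Buch and Wang \cite{BW} that positivity determines the quantum cohomology of a Grassmannian. Our method is different and rests on the harmonic analysis of the Young graph, due to Edrei, Thoma, Kerov and Vershik (see \cite{BO}).

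We do not obtain a combinatorial rule for the $r_{\la\mu}$. Rules are known for special shapes \cite{NPPS,Lee}, and Sarkar \cite{Sar} treats the closely related stable Foulkes coefficients for at most four columns. In general, computing $r_{\la\mu}$ is in $\#\mathsf{BQP}$ and deciding its positivity is in $\mathsf{QMA}$ \cite{CHPPW}. Our last result is a lower bound. It shows that the constant terms in (b) already include all the coefficients in (c).

\begin{theorem}\label{th:universal}
For any partitions $\alpha,\gamma,\delta$ of $n$ there is an explicit partition $\la$ of size $O(n^3)$ such that the Kronecker coefficient $g(\alpha,\gamma,\delta)$ equals $r_{\la\emptyset}$.
\end{theorem}

In particular, deciding whether $W^\la$ has an $S_n$-invariant vector, a question studied in \cite{NPPS}, is $\mathsf{NP}$-hard.

Theorems \ref{th:products}, \ref{th:main} and \ref{th:universal} are proved in Sections \ref{sec:products}, \ref{sec:basis} and \ref{sec:universal}. The first proof depends on a statement about operators on $Sym$, which we establish in the Appendix.

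\section{Notation and Preliminaries}

We identify a partition $\la$ with its set of cells. Its size, length and conjugate are $|\la|$, $\ell(\la)$ and $\la'$. The set of cells of $\nu$ that are not in $\mu$ is $\nu\setminus\mu$. The partition $\la+\mu$ has parts $\la_i+\mu_i$.

\subsection{The ring of symmetric functions}
We follow \cite{Mac}, with $Sym=\RR[p_1,p_2,\ldots]$ and the Hall inner product $\langle\cdot,\cdot\rangle$. The adjoint of multiplication by $f$ is $f^\perp$, so $p_k^\perp=k\,\partial/\partial p_k$. The involution $\omega$ sends $s_\la$ to $s_{\la'}$. Plethysm is written $f[g]$, and the Kronecker product is $s_\alpha*s_\gamma=\sum_\delta g(\alpha,\gamma,\delta)s_\delta$, which is zero unless $|\alpha|=|\gamma|$. Products, Kronecker products and plethysms of Schur functions are Schur positive. We write $f\le g$ if $g-f$ is Schur positive. A linear map of $Sym$ is \emph{Schur positive} if the image of every Schur function is.

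\subsection{Positive specializations}
We use two classical theorems, both of which can be found in \cite{BO}.

The \emph{Edrei--Thoma theorem} says that the positive specializations are exactly those of the form
\[
\theta_1=w+\sum_iu_i+\sum_iv_i,\qquad\theta_k=\sum_iu_i^k+(-1)^{k-1}\sum_iv_i^k\quad(k\ge2),
\]
with $w\ge0$ and summable sequences $u_i,v_i\ge0$. Consequently
\begin{equation}\label{eq:thoma}
\theta_m\ge0\quad\text{and}\quad|\theta_k|\le\theta_m^{k/m}\qquad\text{for $m$ odd and }k\ge m.
\end{equation}
The \emph{Thoma simplex} $\Omega$ is the set of positive specializations with $\theta_1=1$. It contains $\one$ and $\epsilon:p_k\mapsto(-1)^{k-1}$. For $\theta\in\Omega$ we have $\theta(h_2)+\theta(e_2)=1$ and $\theta(h_2)-\theta(e_2)=\theta_2$. Hence $\theta(e_2)=0$ only for $\theta=\one$, and $\theta(h_2)=0$ only for $\theta=\epsilon$.

The \emph{Kerov--Vershik ring theorem} says that positive specializations are extreme harmonic functions on the Young graph. We need it in the following form. Let $\theta$ be a positive specialization with $\theta_1>0$. Let $\zeta$ be a linear functional with $\zeta(p_1f)=\theta_1\zeta(f)$ for all $f$, and with $0\le\zeta(s_\la)\le C\theta(s_\la)$ for a constant $C$ and all $\la$. Then $\zeta$ is a multiple of $\theta$.

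\subsection{Operators}
The entries of a linear operator $A$ on $Sym$ are $A_{\nu\mu}=\langle As_\mu,s_\nu\rangle$.

\begin{definition}
An operator $A$ has \emph{range $k$} if $A_{\nu\mu}=0$ unless $|\nu\setminus\mu|\le k$ and $|\mu\setminus\nu|\le k$. It is \emph{tame} if it has finite range and, for each $N$, its entries with $\ell(\mu)\le N$ are bounded.
\end{definition}

Ranges add under composition. If $\ell(\mu)\le N$, the number of $\nu$ within range $k$ of $\mu$ is bounded in terms of $N$ and $k$. So the tame operators form an algebra. It contains $U$ and $D$, and hence also $s_\alpha$ and $s_\alpha^\perp$, whose entries lie between $0$ and those of $U^{|\alpha|}$ and $D^{|\alpha|}$.

Let $\WW$ be the algebra spanned by the operators $s_\alpha s_\gamma^\perp$. Let $\WW_k$ be the span of those with $|\alpha|,|\gamma|\le k$, which is also the span of the $p_\alpha p_\gamma^\perp$ with $|\alpha|,|\gamma|\le k$.

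\section{Products that satisfy the box rule}\label{sec:products}

Fix $\theta_1,\beta_1\ge0$ and put $M=U+\theta_1UD+\beta_1D$. The following proposition is the main tool of the paper. Its proof is in the Appendix.

\begin{prop}\label{prop:local}
A tame operator of range $k$ that commutes with $M$ belongs to $\WW_k$.
\end{prop}

We first describe a slightly larger family of products than \eqref{eq:star}. For an algebra endomorphism $\eta$ of $Sym$, put $\eta_k=\eta(p_k)$ and
\[
f\star_\eta g=\sum_\rho\frac{\eta(p_\rho)}{z_\rho}(p_\rho^\perp f)(p_\rho^\perp g).
\]
Expanding $p_\rho$ in Schur functions gives
\begin{equation}\label{eq:starschur}
s_\la\star_\eta s_\mu=\sum_{\alpha,\gamma}\eta(s_\alpha*s_\gamma)\,s_{\la/\alpha}\,s_{\mu/\gamma}.
\end{equation}
For a sequence of indeterminates $x=(x_k)$ let $E_x=\exp(\sum_kx_kp_k/k)$. Since $p_k^\perp E_x=x_kE_x$, we have
\begin{equation}\label{eq:exp}
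E_x\star_\eta E_y=E_xE_y\exp\Big(\sum_k\eta_kx_ky_k/k\Big).
\end{equation}

Let $I=\{j:\eta_j=0\}$. We call $\eta$ \emph{triangular} if $\eta_k=\theta_kp_k+q_k$ for all $k$, where $\theta_k\in\RR$ and $q_k\in\RR[p_j:j\in I,\ j<k]$ has degree at most $k$.

\begin{lemma}\label{lem:assoc}
If $\eta$ is triangular, then $\star_\eta$ is commutative and associative with unit $1$. Moreover $p_k\star_\eta f=p_kf+\eta_kp_k^\perp f$, and $f\star_\eta g$ equals $fg$ plus terms of lower degree.
\end{lemma}

\begin{proof}
Only associativity is not immediate from the definition. The terms in which $\rho$ has a part in $I$ vanish, so the product is bilinear over $\RR[p_j:j\in I]$. It therefore suffices to consider $E_x,E_y,E_z$ with $x_j=y_j=z_j=0$ for $j\in I$. By \eqref{eq:exp}, both ways of multiplying them give $E_u\exp(\sum_kq_kv_k/k)$, where
\[
v_k=x_ky_k+x_kz_k+y_kz_k+\theta_kx_ky_kz_k,\qquad u_k=x_k+y_k+z_k+\theta_kv_k.\qedhere
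\]
\end{proof}

In the next two lemmas, $\star$ is a product as in Theorem \ref{th:products} for which every $s_\la\star s_\mu$ is Schur positive.

\begin{lemma}\label{lem:triangular}
We have $\star=\star_\eta$ for a triangular $\eta$ with $\eta_1=\theta_1p_1+\beta_1$.
\end{lemma}

\begin{proof}
Let $L_f$ and $R_f$ be left and right $\star$-multiplication by $f$, so that $L_{s_1}=R_{s_1}=M$. Write $M^k1=\sum_\la c_\la s_\la$. All $c_\la$ are nonnegative, and $c_\la>0$ for $\la\vdash k$. By associativity,
\[
M^k=\sum_\la c_\la L_{s_\la}=\sum_\la c_\la R_{s_\la}.
\]
For $\la\vdash k$, the entries of $L_{s_\la}$ and $R_{s_\la}$ therefore lie between $0$ and those of $M^k/c_\la$. So $L_{p_k}$ and $R_{p_k}$ are tame of range $k$. They commute with $M$, and Proposition \ref{prop:local} places them in $\WW_k$.

We show by induction that $L_{p_k}=R_{p_k}=T_k$, where $T_k=p_k+\eta_kp_k^\perp$ and $\eta_k$ has the triangular form. This holds for $k=1$. Let $k\ge2$ and let $A$ be $L_{p_k}$ or $R_{p_k}$. Then $A1=p_k$, and $A$ commutes with $T_1,\ldots,T_{k-1}$. Let $\mathcal V$ be the algebra generated by the $p_j$ and $p_j^\perp$ with $j<k$. It contains $T_1,\ldots,T_{k-1}$ and acts faithfully on $\RR[p_1,\ldots,p_{k-1}]$. Since $A\in\WW_k$,
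\[
A=B+B'p_k+q\,p_k^\perp+\theta_kp_kp_k^\perp ,
\]
where $B,B'\in\mathcal V$, $\theta_k\in\RR$, and $q\in\RR[p_1,\ldots,p_{k-1}]$ has degree at most $k$. The operators $1,p_k,p_k^\perp,p_kp_k^\perp$ commute with $\mathcal V$ and are linearly independent over it. So each of $B$, $B'$ and $q$ commutes with every $T_j$, $j<k$.

The vector $T_{j_1}\cdots T_{j_m}1$ equals $p_{j_1}\cdots p_{j_m}$ plus terms of lower degree. These vectors, with all $j_i<k$, thus span $\RR[p_1,\ldots,p_{k-1}]$, and $B$ and $B'$ are determined by their values at $1$. From $A1=p_k$ we get $B=0$ and $B'=1$. Next, $0=[T_j,q]=j\eta_j\,\partial q/\partial p_j$, so $q$ involves only variables $p_j$ with $\eta_j=0$. Hence $A=p_k+\eta_kp_k^\perp$ with $\eta_k=\theta_kp_k+q$. Both choices of $A$ give the same $\eta_k$, because $p_k^2+k\eta_k=Ap_k=p_k\star p_k$. This completes the induction.

For both $\star$ and $\star_\eta$, left multiplication by $T_{j_1}\cdots T_{j_m}1$ is the operator $T_{j_1}\cdots T_{j_m}$. These vectors span $Sym$, so the two products agree.
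\end{proof}

\begin{lemma}\label{lem:constant}
Every number $\langle\eta(s_\kappa),s_\sigma\rangle$ is a structure coefficient of $\star$, so $\eta$ is Schur positive. Furthermore, every $q_k$ is a constant.
\end{lemma}

\begin{proof}
Let $\kappa\vdash n$. Choose a rectangular partition $\pi$ with at least $\ell(\kappa)$ rows and at least $\sigma_1$ columns. Put $\mu=\pi+\kappa$, and let $\nu$ consist of the parts of $\pi$ followed by those of $\sigma$. Then $\mu\cap\nu=\pi$, $s_{\mu/\pi}=s_\kappa$ and $s_{\nu/\pi}=s_\sigma$. By \eqref{eq:starschur},
\[
h_n\star s_\mu=\sum_{|\gamma|\le n}h_{n-|\gamma|}\,\eta(s_\gamma)\,s_{\mu/\gamma}.
\]
A constituent of $s_{\mu/\gamma}$ can contribute to the coefficient of $s_\nu$ only if its shape lies in $\mu\cap\nu$. This forces $|\gamma|=n$ and forces the shape to be $\pi$, so $\gamma=\kappa$. The coefficient of $s_\nu$ is therefore $\langle\eta(s_\kappa)s_\pi,s_\nu\rangle=\langle\eta(s_\kappa),s_\sigma\rangle$.

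It follows that $\psi\circ\eta$ is a positive specialization whenever $\psi$ is. Suppose that some $q_k$ is not constant, and let $j$ be minimal such that $p_j$ occurs in some $q_k$. Then $\eta_j=0$, and the $\eta_k$ with $k>j$ involve only the $p_i$ with $i\ge j$.

If $j$ is odd, \eqref{eq:thoma} shows that every positive specialization kills every $\eta_k$ with $k>j$. Evaluations at finitely many positive variables separate the elements of $Sym$, so these $\eta_k$ are zero. This is a contradiction.

Let $j$ be even. Since $2j>j+1$, we have $\eta_{j+1}=\theta_{j+1}p_{j+1}+cp_j+c'$ for constants $c,c'$. Fix a finite list $x$ of positive numbers and a real number $y$. Let $\psi_n$ be the positive specialization whose parameters are $x$, among the $u_i$, and $n$ copies of $(|y|/n)^{1/j}$. We place these copies among the $u_i$ if $y\ge0$ and among the $v_i$ otherwise. Then $\psi_n(p_j)=p_j(x)+y$, and $\psi_n(p_i)\to p_i(x)$ for $i>j$. For $k>j$, the limit $F_k(y)=\lim_n\psi_n(\eta_k)$ is the polynomial in $y$ obtained by substituting these values in $\eta_k$. By \eqref{eq:thoma},
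\[
F_{j+1}(y)\ge0,\qquad|F_k(y)|\le F_{j+1}(y)^{k/(j+1)}\qquad\text{for all }y\in\RR .
\]
The first inequality gives $c=0$. The second then shows that $F_k$ is bounded, hence constant. So $\partial\eta_k/\partial p_j$ vanishes at every $x$, which again contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:products}]
Suppose $\eta_k=\theta_kp_k+\beta_k$ with real constants, and regard $\theta$ and $\beta$ as homomorphisms $Sym\to\RR$. Let $\Theta$ be the algebra endomorphism $p_k\mapsto\theta_kp_k$. Then
\begin{equation}\label{eq:eta}
\Theta(s_\pi)=\sum_\sigma\theta(s_\pi*s_\sigma)s_\sigma,\qquad\eta(s_\kappa)=\sum_\pi\beta(s_{\kappa/\pi})\,\Theta(s_\pi).
\end{equation}
In $\eta(s_\kappa)$, the constant term is $\beta(s_\kappa)$ and the coefficient of $h_{|\kappa|}$ is $\theta(s_\kappa)$. By Lemmas \ref{lem:triangular} and \ref{lem:constant}, a positive product is therefore $\star_{\theta,\beta}$ with $\theta$ and $\beta$ positive. The pair is unique because $p_k\star p_k=p_k^2+k(\theta_kp_k+\beta_k)$.

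Conversely, let $\theta$ and $\beta$ be positive. Then $\Theta$ and $\eta$ are Schur positive by \eqref{eq:eta}, and so is \eqref{eq:starschur}. The other properties follow from Lemma \ref{lem:assoc}.
\end{proof}

\begin{cor}\label{cor:kron}
Let $\{b_\la\}$ be a basis with $b_\emptyset=1$ that satisfies the box rule and has nonnegative structure coefficients. These coefficients are those of $\star_{\theta,\beta}$ in the Schur basis, for a unique $(\theta,\beta)\in\Omega\times\Omega$. They are integers if and only if $\theta,\beta\in\{\one,\epsilon\}$. They are the stable Kronecker coefficients if and only if $b_\emptyset$ and $b_{11}$ both have coefficient $1$ in $b_{11}^2$.
\end{cor}

\begin{proof}
Transport the multiplication of $Sym$ along the linear map $b_\la\mapsto s_\la$, and apply Theorem \ref{th:products}. The numbers $\theta(h_2),\theta(e_2),\beta(h_2),\beta(e_2)$ are structure coefficients. If they are integers, one of the first two and one of the last two vanish, so $\theta,\beta\in\{\one,\epsilon\}$. The converse follows from \eqref{eq:starschur} and \eqref{eq:eta}. The same two formulas give
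\[
s_{11}\star s_{11}=s_{11}^2+s_1^3+s_1^2+\theta(h_2)s_2+\theta(e_2)s_{11}+s_1+\beta(h_2).
\]
The constant term is $1-\beta(e_2)$ and the coefficient of $s_{11}$ is $1+\theta(e_2)$. Both equal $1$ exactly when $\theta=\beta=\one$, and \eqref{eq:lit} completes the proof.
\end{proof}

\section{The initial conditions}\label{sec:basis}

Fix $\theta,\beta\in\Omega$. Write $\star=\star_{\theta,\beta}$, and let $\eta$ and $\Theta$ be as in \eqref{eq:eta}. There is a unique algebra homomorphism
\[
\phi_0:Sym\to(Sym,\star)\qquad\text{with}\qquad\phi_0(e_r)=e_r+e_{r-1}\quad(r\ge1).
\]
It preserves leading terms, so it is an isomorphism. The basis $b_\la^{\theta,\beta}=\phi_0^{-1}(s_\la)$ satisfies the box rule and all the initial conditions in (c), and has nonnegative structure coefficients. By (c) and \eqref{eq:lit}, $b_\la^{\one,\one}=\st_\la$. The Schur coefficients of $\phi_0(s_\la)$ are the coefficients of $s_\la$ in the basis $\{b_\mu^{\theta,\beta}\}$.

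\begin{prop}\label{prop:phi}
The map $\phi_0$ is Schur positive and has the following properties.
\begin{enumerate}
\item $\phi_0(s_\la)=s_\la+s_1^\perp s_\la+s_1h_2^\perp s_\la$ plus terms of degree at most $|\la|-2$.
\item For $u\ge v\ge0$, we have $\phi_0(s_{(u,v)'})=\sum s_{(c,d)'}\,\eta(h_n)$. The sum is over $c\ge d\ge0$ and $n\ge0$ such that $u-n-c$ and $v-n-d$ lie in $\{0,1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=(y_1,\ldots,y_m)$, and let $E(y)=\sum_re_ry^r$. This is $E_x$ with $x_k=\epsilon_ky^k$. We have $\phi_0(E(y))=(1+y)E(y)$, so the dual Cauchy identity gives
\[
\sum_\la s_{\la'}(Y)\,\phi_0(s_\la)=\prod_i(1+y_i)\cdot E(y_1)\star\cdots\star E(y_m).
\]
Induction on $m$ using \eqref{eq:exp} shows that
\[
E_{x^1}\star\cdots\star E_{x^m}=E_{x^1}\cdots E_{x^m}\exp\Big(\sum_k\frac{\eta_k}k\sum_{j\ge2}\theta_k^{j-2}e_j(x^1_k,\ldots,x^m_k)\Big).
\]
Hence
\begin{equation}\label{eq:gen}
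\sum_\la s_{\la'}(Y)\,\phi_0(s_\la)=\prod_i(1+y_i)\cdot\Big(\sum_\kappa s_{\kappa'}(Y)s_\kappa\Big)\cdot\prod_{j\ge2}G_j,
\end{equation}
where, by the Cauchy identity,
\[
G_j=\exp\Big(\sum_k\frac{\epsilon_k^j\theta_k^{j-2}\eta_k}k\,p_k[e_j](Y)\Big)=\sum_\kappa s_\kappa[e_j](Y)\,(\eta\circ\Theta^{j-2}\circ\omega^j)(s_\kappa).
\]
Each factor on the right of \eqref{eq:gen} is a nonnegative combination of products $s_\alpha(Y)s_\mu$. So $\phi_0$ is Schur positive.

In $\prod_i(1+y_i)\prod_jG_j$, every term other than $1$ has larger degree in $Y$ than in $Sym$. The terms where the difference is one sum to $e_1(Y)+e_2(Y)p_1$. This gives (1). For $m=2$ we have $G_2=\sum_n(y_1y_2)^n\eta(h_n)$ and $G_j=1$ for $j\ge3$. The Pieri rule then gives (2).
\end{proof}

\begin{example}
For $\theta=\beta=\one$ we have $\eta(h_n)=h_0+\cdots+h_n$. Part (2) gives $\phi_0(s_{21})=(s_{21}+s_2+s_{11}+s_1)+(s_1+1)^2$. That is, $s_{21}=\st_{21}+2\st_2+2\st_{11}+3\st_1+\st_\emptyset$.
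\end{example}

\begin{theorem}\label{th:embed}
Let $\phi:Sym\to(Sym,\star)$ be a Schur positive algebra homomorphism. If $\phi(e_r)=e_r+e_{r-1}$ for $1\le r\le4$, then $\phi=\phi_0$. When $\theta=\one$, it suffices to assume this for $1\le r\le3$.
\end{theorem}

\begin{proof}
Suppose that $\phi(e_r)=\phi_0(e_r)$ for $r<k$, where $k\ge5$, or $k=4$ and $\theta=\one$. We must show that $\Delta=\phi(e_k)-\phi_0(e_k)$ is zero.

Let $\la$ satisfy $\la_1+\ell(\la)-1=k$, and let $\hat\la$ be $\la$ without its first row and column. In the determinant $s_\la=\det(e_{\la'_i-i+j})$, the entry $e_k$ occurs once, with cofactor $(-1)^{\la_1-1}s_{\hat\la}$. All other entries have smaller index. Therefore
\[
0\le\phi(s_\la)=\phi_0(s_\la)+(-1)^{\la_1-1}\Delta\star\phi_0(s_{\hat\la}).
\]
Five choices of $\la$ give
\begin{align}
\Delta&\ge-e_k-e_{k-1},\label{i}\\
\Delta&\le\phi_0(s_{(2,1^{k-2})}),\label{ii}\\
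\Delta&\ge-\phi_0(s_{(3,1^{k-3})}),\label{iii}\\
\Delta\star(e_{k-2}+e_{k-3})&\le\phi_0(s_{(2^{k-1})}),\label{iv}\\
\Delta\star(e_1+1)&\ge-\phi_0(s_{(3,2,1^{k-4})}).\label{v}
\end{align}

By \eqref{i}, \eqref{ii} and \eqref{iii}, $\Delta$ has degree at most $k$, and its component of degree $k$ is $a\,s_{(2,1^{k-2})}$ with $a\ge0$. The coefficient of $s_{(2,1^{2k-4})}$ is $a$ on the left of \eqref{iv} and $0$ on the right. So $a=0$ and $\Delta$ has degree less than $k$.

Now compare the coefficients of $e_k$ in \eqref{v}. On the left we get $\langle\Delta,e_{k-1}\rangle$. By Proposition \ref{prop:phi}(1), on the right we get $-\langle s_{(3,2,1^{k-4})},e_1e_k+h_2e_{k-1}\rangle$. This is zero, since $e_1e_k+h_2e_{k-1}$ contains only hooks. Together with \eqref{i}, we conclude that $\Delta\ge0$.

Suppose that $s_\mu$ occurs in $\Delta$. Since $\eta(h_n)$ has degree at most $n$, every constituent of the term $s_{(c,d)'}\eta(h_n)$ in Proposition \ref{prop:phi}(2) has length between $c$ and $c+n\le u$. The left side of \eqref{iv} is at least a positive multiple of $s_\mu e_{k-2}$, which has a constituent of length $\ell(\mu)+k-2$. On the right side $u=k-1$, so $\ell(\mu)\le1$. In \eqref{ii} we have $(u,v)=(k-1,1)$. There $n\le1$ and $\ell(\mu)\ge c\ge k-2-n\ge k-3$. For $k\ge5$ this is a contradiction.

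For $k=4$ it forces $c=n=1$ and $d=0$, so $\mu$ is $(1)$ or $(2)$. By \eqref{eq:starschur}, both $s_1\star e_2$ and $s_2\star e_2$ contain $s_{111}$. By \eqref{iv}, so does $\phi_0(s_{222})$. However, for $\theta=\one$ each $\eta(h_n)$ is a linear combination of the $h_i$. A product $s_{(c,d)'}h_i$ contains $s_{111}$ only if $d=0$ and $c\ge2$, whereas $u=v=3$ requires $c-d\le1$. Hence $\Delta=0$ in this case as well.
\end{proof}

The bound $r\le3$ is best possible, even when the structure coefficients are the stable Kronecker coefficients.

\begin{prop}\label{prop:fib}
There is a basis $\{b_\la\}$ with structure coefficients $\gb_{\la\mu}^\nu$, in which every Schur function has nonnegative integer coefficients, and for which
\[
s_{1^r}=b_{1^r}+b_{1^{r-1}}+b_{1^{r-3}}+b_{1^{r-5}}+\cdots\qquad(r\ge1).
\]
In particular $b_1=\st_1$ and $b_{11}=\st_{11}$, but $b_{111}=\st_{111}-1$.
\end{prop}

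\begin{proof}
Take $\theta=\beta=\one$ and $a(y)=1+y+y^3+y^5+\cdots=(1+y-y^2)/(1-y^2)$. Define an algebra isomorphism $\phi_1:Sym\to(Sym,\star)$ by $\phi_1(E(y))=a(y)E(y)$, and let $b_\la=\phi_1^{-1}(s_\la)$. The coefficients of $\phi_1(s_\la)$ are integers, and it remains to see that they are nonnegative.

Formula \eqref{eq:gen} holds for $\phi_1$ with $\prod_ia(y_i)$ in place of $\prod_i(1+y_i)$. Since $\eta_k=p_k+1$, we have $G_2=\prod_{i<j}(1-y_iy_j)^{-1}\sum_\kappa s_\kappa[e_2](Y)s_\kappa$. So it suffices to prove the Schur positivity of
\[
\Psi=\prod_i(1+\tau y_i)(1-y_i/\tau)\prod_{i\le j}(1-y_iy_j)^{-1},\qquad\tau=\frac{1+\sqrt5}2 .
\]
The last product is the sum of the $s_\nu(Y)$ with all parts of $\nu$ even \cite[I.5, Example 5]{Mac}. By the Pieri rule, multiplying it by $\prod_i(1+\tau y_i)$ gives $\sum_\nu\tau^{o(\nu)}s_\nu(Y)$, where $o(\nu)$ is the number of odd parts. The coefficient of $s_\la(Y)$ in $\Psi$ is then $\sum_\nu\tau^{o(\nu)}(-1/\tau)^{|\la|-|\nu|}$, summed over the vertical strips $\la/\nu$.

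This sum factors over the distinct parts of $\la$. An even part of multiplicity $m$ contributes $\sum_{j=0}^m(-1)^j$, which is $0$ or $1$. An odd part of multiplicity $m$ contributes $\sum_{j=0}^m\tau^{m-j}(-1/\tau)^j$, which is the $(m+1)$st Fibonacci number.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The basis $\st_\la=b_\la^{\one,\one}$ has the three properties, by Corollary \ref{cor:kron} and Proposition \ref{prop:phi}. Let $\{b_\la\}$ be any basis that has them. By Corollary \ref{cor:kron}, the linear map $\phi:b_\la\mapsto s_\la$ is an algebra isomorphism onto $(Sym,\star_{\one,\one})$. It is Schur positive by property (2), and $\phi(e_r)=e_r+e_{r-1}$ for $r\le3$ by property (3). Theorem \ref{th:embed} gives $\phi=\phi_0$, so $b_\la=\st_\la$.

Each of the bases $\{b_\la^{\epsilon,\one}\}$ and $\{b_\la^{\one,\epsilon}\}$ satisfies all the hypotheses except one of the two conditions on $b_{11}^2$. The basis of Proposition \ref{prop:fib} satisfies all of them except the condition for $r=3$.
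\end{proof}

The same argument gives a classification when the conditions on $b_{11}^2$ are dropped.

\begin{cor}
The bases with $b_\emptyset=1$ that satisfy properties (1) and (2) of Theorem \ref{th:main}, and $s_{1^r}=b_{1^r}+b_{1^{r-1}}$ for $1\le r\le4$, are exactly the bases $\{b_\la^{\theta,\beta}\}$ with $\theta,\beta\in\Omega$. Exactly four of them have integer structure coefficients.
\end{cor}

\section{Kronecker coefficients as restriction coefficients}\label{sec:universal}

Let $H=1+h_1+h_2+\cdots$. Littlewood's restriction formula \cite{Lit,ST} gives $r_{\la\emptyset}=\langle h_n[H],s_\la\rangle$ for large $n$. Equivalently,
\[
\Phi:=\sum_\la r_{\la\emptyset}s_\la=\exp\Big(\sum_k\frac{p_k[H]-1}k\Big).
\]
Both arguments below fill up all monomials on one side of a hyperplane. This device was used for Kronecker coefficients in \cite{IMW} and for plethysm coefficients in \cite{FI}. For $k=1$, the shapes in the next proposition are the extremal hooks treated in \cite{NPPS}.

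\begin{prop}\label{prop:pleth}
Let $c\ge1$, $d\ge2$, $\nu\vdash cd$ and $k\ge\ell(\nu)$. Put $t=\binom{k+d-1}{k+1}$ and $m=c+\binom{k+d-1}k$. Then
\[
\langle e_c[h_d],s_\nu\rangle=r_{\la\emptyset}\qquad\text{for }\la=\nu+(t^k)+(1^m).
\]
\end{prop}

\begin{proof}
The operator $\sum_jy^je_j^\perp$ is the substitution $p_i\mapsto p_i-(-y)^i$. It multiplies $p_i[H]=\exp(\sum_lp_{il}/l)$ by $1-(-y)^i$, and so it multiplies $\Phi$ by $\sum_jy^je_j[H]$. By the Pieri rule, for any partition $\pi$,
\begin{equation}\label{eq:strip}
\sum_\mu r_{\mu\emptyset}=\langle\Phi\,e_j[H],s_\pi\rangle ,
\end{equation}
where $\mu/\pi$ runs over the vertical strips of size $j$.

When $\ell(\pi)\le k$ we may compute the right side in $k$ variables. There $e_j[H]$ is the sum of all products of $j$ distinct monomials. There are $m-c$ monomials of degree less than $d$, and their product is $e_k^t$. Put $N=kt+cd$. Then $e_m[H]$ equals $e_k^t\,e_c[h_d]$ plus terms of degree greater than $N$. For $j>m$, all terms of $e_j[H]$ have degree greater than $N$.

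Take $\pi=\nu+(t^k)$ and $j=m$. The right side of \eqref{eq:strip} is $\langle e_c[h_d],s_\nu\rangle$. Since $m>k$, the left side includes the term $\mu=\la$. Every other $\mu$ has some length $j>m$, and so $\mu=\sigma+(1^j)$ with $\ell(\sigma)\le k$ and $|\sigma|<N$. Applying \eqref{eq:strip} to $\sigma$ and $j$ gives $0\le r_{\mu\emptyset}\le\langle\Phi\,e_j[H],s_\sigma\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:universal}]
Put $P=\binom{n+2}2$, $Q=\binom{n+1}2$ and $c=2\binom{n+2}3+3nQ+n$. Let $\nu$ be the concatenation of the three sequences of length $n$
\[
\alpha+((P+5Q)^n),\qquad\gamma+((P+3Q)^n),\qquad\delta'+(Q^n).
\]
Since $2Q\ge n$, this is a partition, and its size is $3c$. We claim that
\begin{equation}\label{eq:kronpleth}
g(\alpha,\gamma,\delta)=\langle e_c[h_3],s_\nu\rangle .
\end{equation}

Divide $x_1,\ldots,x_{3n}$ into consecutive blocks $A,B,C$ of $n$ variables each, and give the variables in these blocks weights $0$, $1$ and $3$. The cubic monomials of weight at most $3$ are those of types $AAA$, $AAB$, $ABB$, $BBB$ and $AAC$. There are $c-n$ of them, and their product is $e_n(A)^{P+5Q}e_n(B)^{P+3Q}e_n(C)^Q$. The cubic monomials of weight $4$ are exactly those of type $ABC$. The part of $e_c[h_3]$ of least weight is therefore
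\begin{equation}\label{eq:face}
e_n(A)^{P+5Q}e_n(B)^{P+3Q}e_n(C)^Q\sum_{\rho,\sigma,\pi\vdash n}g(\rho,\sigma,\pi)\,s_\rho(A)s_\sigma(B)s_{\pi'}(C),
\end{equation}
and $x^\nu$ has this least weight.

The right side of \eqref{eq:kronpleth} is the coefficient of $x^\nu$ in $e_c[h_3]\prod_{i<j}(1-x_j/x_i)$. The ratio $x_j/x_i$ has weight zero if $i$ and $j$ are in the same block, and positive weight otherwise. So only \eqref{eq:face} and the factors within blocks contribute. These factors extract the Schur coefficients in $A$, $B$ and $C$ separately, which proves \eqref{eq:kronpleth}.

Now apply Proposition \ref{prop:pleth} with $d=3$ and $k=3n$. We obtain
\[
\la=\nu+((3n+2)^{3n})+(1^m),\qquad m=c+\binom{3n+2}2 ,
\]
which has size $O(n^3)$.
\end{proof}

\begin{example}
For $n=1$ we find $c=6$, $\nu=(9,7,2)$ and $\la=(15,13,8,1^{13})$. So $r_{\la\emptyset}=\langle e_6[h_3],s_{972}\rangle=1$.
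\end{example}

With partitions given in unary, deciding the positivity of Kronecker coefficients is $\mathsf{NP}$-hard \cite{IMW}, and computing the coefficients $\langle e_c[h_3],s_\nu\rangle$ is $\#\mathsf P$-hard \cite{FI}. Both reductions above run in polynomial time, so we obtain the following.

\begin{cor}
With $\la$ given in unary, deciding whether $r_{\la\emptyset}>0$ is $\mathsf{NP}$-hard and computing $r_{\la\emptyset}$ is $\#\mathsf P$-hard. If $\la\mapsto r_{\la\emptyset}$ is in $\#\mathsf P$, then so are the Kronecker coefficients.
\end{cor}

\section{Appendix: Tame operators that commute with the box rule}

In this section we prove Proposition \ref{prop:local}. The idea is to compose the operator with an evaluation in $N$ variables, and to study the resulting functional according to the number of cells beyond row $N$.

Fix $N\ge1$ and positive numbers $x=(x_1,\ldots,x_N)$. Let $\psi$ be evaluation at $x$, and put $t=p_1(x)$. For a partition $\mu$, its \emph{head} is $\mu^\circ=(\mu_1,\ldots,\mu_N)$ and its \emph{tail} is $(\mu_{N+1},\mu_{N+2},\ldots)$. The partitions with tail $\tau$ are
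\[
\kappa[\tau]=(\kappa_1+\tau_1,\ldots,\kappa_N+\tau_1,\tau_1,\tau_2,\ldots),\qquad\ell(\kappa)\le N .
\]
A linear functional $\xi$ on $Sym$ is \emph{admissible of depth $d$} if two conditions hold. First, $\xi(s_\mu)=0$ whenever the tail of $\mu$ has more than $d$ cells. Second, $|\xi(s_\mu)|\le Cs_{\mu^\circ}(x)$ for a constant $C$ and all $\mu$.

\begin{lemma}\label{lem:adm}
If $A$ is tame of range $k$, then $\psi\circ A$ is admissible of depth $k$. If $\deg g\le d$, $\tau\vdash d$ and $\ell(\kappa)\le N$, then
\begin{equation}\label{eq:layer}
\psi(g^\perp s_{\kappa[\tau]})=\langle g,s_\tau\rangle\,e_N(x)^{\tau_1}s_\kappa(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi(As_\mu)=\sum_{\ell(\nu)\le N}A_{\nu\mu}s_\nu(x)$. The tail of $\mu$ lies in $\mu\setminus\nu$, so the sum vanishes if the tail has more than $k$ cells. Otherwise $\ell(\mu)\le N+k$. The sum then has boundedly many terms, the entries $A_{\nu\mu}$ are bounded, and each $\nu$ differs from $\mu^\circ$ in at most $2k$ cells. If $\pi\lessdot\sigma$ have at most $N$ rows, the Pieri rule gives
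\[
s_\sigma(x)\le t\,s_\pi(x),\qquad e_N(x)s_\pi(x)\le e_{N-1}(x)s_\sigma(x).
\]
Hence $s_\nu(x)/s_{\mu^\circ}(x)$ is bounded, which proves the first claim.

Let $\mu=\kappa[\tau]$. Then $s_{\mu/\gamma}(x)=0$ unless every column of $\mu/\gamma$ has at most $N$ cells, that is, unless $\gamma\supseteq\tau$. For $|\gamma|\le d$ this means $\gamma=\tau$. In a column strict tableau of shape $\mu/\tau$, each of the first $\tau_1$ columns must be filled with $1,\ldots,N$. The remaining columns form an arbitrary column strict tableau of shape $\kappa$. This gives \eqref{eq:layer}.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $\zeta$ be a linear functional with $|\zeta(s_\kappa)|\le C\psi(s_\kappa)$ for all $\kappa$. Suppose that $\zeta\circ U=t\zeta+c\psi$ for a constant $c$. Then $c=0$ and $\zeta$ is a multiple of $\psi$.
\end{lemma}

\begin{proof}
By induction, $\zeta(p_1^n)=t^n\zeta(1)+nct^{n-1}$. Since $p_1^n$ is Schur positive, $|\zeta(p_1^n)|\le Ct^n$ for all $n$. So $c=0$. Now apply the ring theorem to $\zeta+C\psi$.
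\end{proof}

\begin{lemma}\label{lem:eigen}
If $\xi$ is admissible of depth $d$ and $\xi\circ U=t\xi$, then $\xi=\psi\circ g^\perp$ for some $g\in Sym$ of degree at most $d$.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from $d=-1$, where $\xi=0$. For a functional $\chi$ and a partition $\tau$, define $\chi_\tau$ by $\chi_\tau(s_\kappa)=\chi(s_{\kappa[\tau]})$ if $\ell(\kappa)\le N$, and $\chi_\tau(s_\kappa)=0$ otherwise. Adding a cell to $\kappa[\tau]$ either adds a cell to the first $N$ rows of $\kappa$ or enlarges the tail. Hence, if $\chi$ is admissible of depth $|\tau|$, then
\begin{equation}\label{eq:top}
(\chi\circ U)_\tau=\chi_\tau\circ U,
\end{equation}
and $\chi_\tau$ satisfies the bound in Lemma \ref{lem:liouville}.

By \eqref{eq:top} and Lemma \ref{lem:liouville}, for each $\tau\vdash d$ we have $\xi_\tau=c_\tau e_N(x)^{\tau_1}\psi$ for a constant $c_\tau$. Put $g=\sum_{\tau\vdash d}c_\tau s_\tau$ and $\chi=\xi-\psi\circ g^\perp$. By Lemma \ref{lem:adm}, $\chi$ is admissible of depth $d-1$. Since $g^\perp U=Ug^\perp+(Dg)^\perp$,
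\[
\chi\circ U=t\chi-\psi\circ(Dg)^\perp .
\]
For $\sigma\vdash d-1$, equations \eqref{eq:layer} and \eqref{eq:top} turn this into
\[
\chi_\sigma\circ U=t\chi_\sigma-\langle Dg,s_\sigma\rangle\,e_N(x)^{\sigma_1}\psi .
\]
Lemma \ref{lem:liouville} gives $\langle Dg,s_\sigma\rangle=0$ for all such $\sigma$, so $Dg=0$. Thus $\chi\circ U=t\chi$, and the induction hypothesis applies to $\chi$.
\end{proof}

The operator $s_\gamma^\perp$ kills all degrees below $|\gamma|$, and acts as $\langle s_\gamma,\cdot\rangle$ in degree $|\gamma|$. So every linear operator has a unique, possibly infinite, expansion $A=\sum_\gamma f_\gamma s_\gamma^\perp$ with $f_\gamma\in Sym$. For the same reason, the coefficients in
\begin{equation}\label{eq:symbol}
\psi\circ A=\sum_\gamma f_\gamma(x)\,\psi\circ s_\gamma^\perp
\end{equation}
are determined by the functional $\psi\circ A$.

\begin{lemma}\label{lem:finite}
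If $A$ is tame and $[A,U]\in\WW$, then $A\in\WW$.
\end{lemma}

\begin{proof}
We have $[fg^\perp,U]=f(Dg)^\perp$, and $D=\partial/\partial p_1$ is surjective. After subtracting an element of $\WW$ from $A$, we may therefore assume that $[A,U]=0$. Let $A$ have range $k$. For every $N$ and $x$, Lemmas \ref{lem:adm} and \ref{lem:eigen} show that $\psi\circ A=\psi\circ g^\perp$ with $\deg g\le k$. By \eqref{eq:symbol}, $f_\gamma(x)=0$ for $|\gamma|>k$. As $N$ and $x$ are arbitrary, these $f_\gamma$ are zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $A=\sum_{j=-k}^kA_j$, where $A_j$ raises degree by $j$. Each $A_j$ is tame. The component of $[A,M]=0$ of degree $j+1$ reads
\[
[A_j,U]=-\theta_1[A_{j+1},UD]-\beta_1[A_{j+2},D].
\]
By Lemma \ref{lem:finite} and descending induction on $j$, every $A_j$ lies in $\WW$. So $A=\sum c_{\alpha\gamma}s_\alpha s_\gamma^\perp$ is a finite sum.

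For any $N$ and $x$ we then have $\psi\circ A=\psi\circ g^\perp$ with $g=\sum c_{\alpha\gamma}s_\alpha(x)s_\gamma$. This functional has depth $k$, so \eqref{eq:layer} shows that $\deg g\le k$. Hence $c_{\alpha\gamma}=0$ for $|\gamma|>k$. The adjoint $\sum c_{\alpha\gamma}s_\gamma s_\alpha^\perp$ also lies in $\WW$ and has range $k$. The same argument applied to it shows that $c_{\alpha\gamma}=0$ for $|\alpha|>k$.
\end{proof}

\begin{remark}
The boundedness in the definition of tameness cannot be dropped. The operator $\sum_{j\ge2}p_jp_j^\perp$ sends $s_\mu$ to $|\mu|s_\mu-UDs_\mu$. It has range $1$ and commutes with $M$, but it does not lie in $\WW$.
\end{remark}

\end{document}
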